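# Discriminants, *b*-functions and local zeta functions of nonlinear arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $-n/d$ is a root of the $b$-function of a product of forms of equal degree in $n$ variables, with arbitrary multiplicities and total degree $d$, whenever the discriminant of their general linear combination has a Newton polytope of maximal dimension. For squares of linear forms this is the $n/d$-conjecture for hyperplane arrangements. By the same method we prove the conjectures of Igusa and of Denef and Loeser for any union of hyperplanes and one quadric. In the $p$-adic case, any number of quadrics without smooth rational points may be added.

## Introduction

Let $f\in K[x_1,\dots,x_n]$ be nonconstant, with ${\rm char}\,K=0$. The $b$-function $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ such that $b(s)f^s\in\mathcal D_n[s]f^{s+1}$, where $\mathcal D_n$ is the Weyl algebra. Allowing denominators which do not vanish at a point $x$ gives the local $b$-function $b_{f,x}(s)$, which divides $b_f(s)$.

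If $K$ is a finite extension of $\mathbf Q_p$ and $\varphi$ is a locally constant function with compact support, we have Igusa's zeta function [Ig]
$$Z_{f,\varphi}(s)=\int_{K^n}|f(x)|^s\varphi(x)\,dx.$$
If $K=\mathbf C$, we have the topological zeta function $Z^{top}_{f,x}(s)$ of Denef and Loeser [DL], see (3.6). Their strong monodromy conjecture reads as follows.

**Conjecture (A).** The real parts of the poles of $Z_{f,\varphi}(s)$ are roots of $b_f(s)$, and the poles of $Z^{top}_{f,x}(s)$ are roots of $b_{f,x}(s)$.

For hyperplane arrangements, Budur, Mustaţă and Teitler [BMT] reduced it to the next statement. We keep the labels of [BSY].

**Conjecture (C).** If $f$ has degree $d$ and defines an indecomposable essential central hyperplane arrangement in $\mathbf C^n$, then $b_f(-n/d)=0$.

Budur, Saito and Yuzvinsky [BSY] proved this in three cases, including reduced arrangements with $n\le3$. Further cases are due to Walther [Wa], Shi and Zuo [SZ], and Xie and Yu [XY]. In 2026, Davis and Yang [DY] and Wu [Wu] proved Conjecture (C), and hence Conjecture (A), for all hyperplane arrangements. Projective hypersurfaces with weighted homogeneous isolated singularities are studied in [BV], [Sa2].

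Here we extend both statements to nonlinear components in arbitrary position. Let $g_1,\dots,g_r\in\mathbf C[x_1,\dots,x_n]$ be nonzero forms of the same degree $k\ge2$, and set $g_t=\sum_it_ig_i$. The discriminant ${\rm Disc}(g_t)$ is homogeneous in $t$, so its Newton polytope has dimension at most $r-1$.

**Theorem 1.** *Assume that ${\rm Disc}(g_t)$ is nonzero and that its Newton polytope has dimension $r-1$. Let $f$ be a polynomial of degree $d$ with ${\rm div}\,f=\sum_im_i\,{\rm div}\,g_i$, where $m_i\in\mathbf Q_{>0}$. Then $b_f(-n/d)=0$.*

If the $g_i$ are squares of linear forms, this polytope is the base polytope of their matroid, by the Cauchy–Binet formula. It has dimension $r-1$ for an indecomposable essential arrangement [FS]. So Theorem 1 contains Conjecture (C).

The hypothesis also holds if $g_1$ defines a smooth projective hypersurface and, for each $i>1$, ${\rm Disc}(g_1+cg_i)=0$ for some $c\in\mathbf C$. Indeed, the polytope then contains segments in all the directions $e_i-e_1$. In particular, *$-n/d$ is a root for any union of smooth projective hypersurfaces of the same degree $k\ge2$, whatever their multiplicities and tangencies.* Unlike in Conjecture (C), the number $n/d$ can be arbitrarily large, and the projective complement need not be of log general type.

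The root in Theorem 1 comes from a facet of a rational polytope $P\subset\mathbf R^r$, which is defined in (1.4) for arbitrary $g_i$. For $k=2$, $2P$ is the Newton polytope of $\det(B+g_t)$, with $B$ a generic quadratic form.

**Theorem 2.** *Assume $\dim P=r$, and let $\ell\cdot\beta\le\rho$, with $\ell\in\mathbf N^r$, define a facet of $P$. Then $-\rho/(\ell\cdot m)$ is a root of the $b$-function of $\prod_ig_i^{m_i}$ for any positive integers $m_i$.*

In the following cases, facets account for all the nontrivial poles.

**Theorem 3.** *(i) Let $K$ be any $p$-adic field. Assume that the irreducible factors of $f$ over $K$ have degree at most $2$, and that at most one of the quadratic factors has a smooth zero in $K^n$. Then the real part of any pole of $Z_{f,\varphi}(s)$ is a root of $b_{f,x}(s)$ for some $x\in{\rm supp}\,\varphi$.*

*(ii) Let $K=\mathbf C$, and assume that $f^{-1}(0)$ consists of affine hyperplanes and at most one affine quadric, with any multiplicities. Then any pole of $Z^{top}_{f,x}(s)$ is a root of $b_{f,x}(s)$, for every $x\in f^{-1}(0)$.*

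Part (i) applies, for instance, to all hyperplane arrangements over the quaternion division algebra over $K$, where $f$ is a product of reduced norms. We have not proved Conjecture (A) for two arbitrary quadrics together with hyperplanes, nor Theorem 1 for smooth factors of different degrees.

Several ideas are borrowed. The use of lattices which are flat over the space of exponents, with a Hodge filtration in which the exponents have degree one, comes from [DY]. The use of logarithmic vanishing for an ample $\mathbf Q$-divisor comes from [Wu]. We apply them to the space of the parameters $t$ rather than to a resolution of $f$. The passage to $t$ is the Schwinger parametrization of Feynman integrals, cf. [Sp]. For the relation between facets and poles of Mellin transforms, see [NP].

Section 1 introduces $P$ and the Hodge theory we need. Section 2 produces roots from facets and proves Theorems 1 and 2. Section 3 proves Theorem 3.

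## 1. The Hodge bundle and the polytope

**1.1.** Let $\mathcal V$ be the space of forms of degree $k$, and let $\mathcal V^\circ=\{{\rm Disc}\ne0\}$. For $0\ne g\in\mathcal V$, the quotient of $\mathbf C[x]$ by the span of the polynomials $\partial_jp+p\,\partial_jg$ is graded modulo $k$. Let $\mathcal H_g$ be its part of degree $0$, and let $[p]\in\mathcal H_g$ be the corresponding component of the class of $p$. Then $\mathcal H_g$ is a monodromy eigenspace of $H^{n-1}(g^{-1}(1),\mathbf C)$, and $\omega:=[1]$ corresponds to the class of $dx/dg$, see [Di], Ch. 6.

We use the following facts from [Gr], [St]. Over $\mathcal V^\circ$ the $\mathcal H_g$ form a complex direct summand $(\mathcal H,F)$ of a polarizable variation of Hodge structure of geometric origin, with
$$\nabla_h[p]=[hp]\quad(h\in\mathcal V).\tag{1.1.1}$$
The smallest nonzero step $F^{p_0}$ is a line bundle generated by $\omega$. The quotient $F^{p_0-1}/F^{p_0}$ is the degree $k$ part of the Jacobian ring of $g$.

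If $h=\xi g$ for a linear vector field $\xi$, then at $g$ we have
$$\nabla_h\omega=-({\rm tr}\,\xi)\,\omega,\qquad\partial_h{\rm Disc}=c_0\,({\rm tr}\,\xi)\,{\rm Disc},\qquad c_0:=k(k-1)^{n-1}.\tag{1.1.2}$$
In particular, ${\rm Disc}^{1/2}\omega$ is flat if $k=2$.

**1.2. Orders of $\omega$.** Let $Y$ be smooth and projective, let $\partial Y$ be a divisor with simple normal crossings, and let $U=Y\setminus\partial Y\to\mathcal V^\circ$ be a morphism. For a $\mathbf Q$-divisor $D=\sum D_GG$ supported on $\partial Y$, let $\mathcal H^D$ be the Deligne extension of the pullback of $\mathcal H$ whose residue along $G$ has eigenvalues in $[D_G,D_G+1)$. It carries the induced filtration $F$.

Let $o_G$ be the largest value of $D_G$ for which $\omega\in\mathcal H^D$ at the generic point of $G$, and set $D_\omega=\sum o_GG$. In the same way we define $o(\gamma)$ for an *arc*, that is, a map $\gamma(z)$ from a punctured disk to $\mathcal V^\circ$ which is meromorphic at $0$. Rescaling $x$ gives
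$$o(z^a\gamma)=o(\gamma)-an/k.\tag{1.2.1}$$

On a covering with unipotent local monodromies, $D_\omega$ becomes the divisor of $\omega$ as a section of the canonical extension of $F^{p_0}$. Hence the following hold.

(a) The order $o(\gamma)$ of an arc factoring through $U$ is its local intersection number with $D_\omega$ [Sc].

(b) The divisor $D_\omega$ is nef [Br], [FF].

(c) If $Y$ is a curve and $\deg D_\omega=0$, then $F^{p_0}$ is a flat subbundle [Pe].

**1.3. Lemma.** *(i) If $\gamma$ has no pole as a map to $\mathcal V$, then $o(\gamma)\le0$.*

*(ii) There is a function $o'$ on arcs with the following property. For each rational $\delta>0$ there are an integer $N>0$ and finitely many polynomials $I_j$ on $\mathcal V$, without common zero in $\mathcal V^\circ$, such that*
$$o(\gamma)+\delta o'(\gamma)=\tfrac1N\max_j\bigl(-{\rm ord}_zI_j(\gamma)\bigr).$$

*Proof.* Take a compactification $Y$ of $\mathcal V^\circ$ as in (1.2) which dominates the projective closure of $\mathcal V$. By (a), (b) and the negativity lemma ([KM], 3.39), assertion (i) follows once $o_G\le0$ for the discriminant hypersurface $G$. For $k=2$ we have $o_G=-1/2$.

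Let $k\ge3$. Adding $k$-th powers of new variables does not change $o(\gamma)$, by the Thom–Sebastiani isomorphism. So for (i) we may assume $n\ge k$. Consider the singular form $g=x_1\cdots x_k+\sum_{j>k}x_j^k$. We have $[1]\ne0$ in $\mathcal H_g$. Indeed, this reduces to $n=k$, where the relations are killed by the functional sending $(x_1\cdots x_k)^j$ to $(-1)^jj!$ and all other monomials to $0$.

So $dx/dg$ has a nonzero period over a compact cycle in $g^{-1}(1)$. The cycle persists for nearby forms, and its period is holomorphic near $g$. If $o_G>0$, this period would vanish at general points of $G$, hence at $g$. This proves (i).

Since ${\rm Pic}\,\mathcal V^\circ=0$, there is an ample divisor $H$ supported on $\partial Y$. After subtracting a multiple of ${\rm div}({\rm Disc})$, we have $H\le0$ over $\mathcal V$. Let $o'$ be the local intersection number with $H$. Some multiple $N(D_\omega+\delta H)$ is very ample, and its sections are polynomials on $\mathcal V$ by (i). A basis of sections gives (ii).

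**1.4. The polytope.** For $\ell\in\mathbf Z^r$ set
$$\rho(\ell)=o\bigl(B+\textstyle\sum_ic_iz^{-\ell_i}g_i\bigr),$$
with $B\in\mathcal V$ and $c\in\mathbf C^r$ very general. Define $\rho'$ similarly from $o'$. By Lemma (1.3)(ii), $\rho+\delta\rho'$ is the support function of a rational polytope for every rational $\delta>0$. Thus $\rho$ is convex, being a limit of such functions. It is also rational piecewise linear, being a linear combination of two of them. So there is a rational polytope $P$ with
$$\rho(\ell)=\max_{\beta\in P}\ell\cdot\beta.$$
For $k=2$, the end of (1.1) shows that $2P$ is the Newton polytope of $\det(B+g_t)$.

We call $\ell$ a *facet normal* if $\dim P=r$ and $\ell$ is the primitive outer normal of a facet.

**1.5. Proposition.** *Under the hypothesis of Theorem 1, $\mathbf 1=(1,\dots,1)$ is a facet normal and $\rho(\mathbf 1)=n/k$.*

*Proof.* We have $\rho(\mathbf 1)=n/k$ by (1.2.1), and $\rho(-\mathbf 1)=0$. It remains to show that any $\ell\in\mathbf Z^r$ which is constant on the face $P_1=P\cap\{\mathbf 1\cdot\beta=n/k\}$ is a multiple of $\mathbf 1$.

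Set $\gamma(z)=\sum_ic_iz^{-\ell_i}g_i$, and let $o_a$ be the order of $\omega$ along $\gamma$ at $a\in\mathbf P^1$. By Lemma (1.3)(ii), $o(\gamma+z^NB)=o_0$ for $N\gg0$. Hence $\rho(N\mathbf 1+\ell)=Nn/k+o_0$, so $o_0$ is the maximum of $\ell$ on $P_1$. Likewise $o_\infty$ is the maximum of $-\ell$. Therefore $o_0+o_\infty=0$.

Now $\sum_ao_a\ge0$ by (1.2)(b), and $o_a\le0$ for $a\in\mathbf C^*$. So $o_a=0$ for all $a\in\mathbf C^*$, and $F^{p_0}$ is flat along $\gamma$ by (1.2)(c). This means that $d\gamma/dz$ lies in the Jacobian ideal of $\gamma$. By (1.1.2), ${\rm Disc}^{1/c_0}\omega$ is then flat along $\gamma$, so ${\rm ord}_a{\rm Disc}(\gamma)=-c_0o_a=0$ on $\mathbf C^*$.

Thus ${\rm Disc}(\gamma)$ is a monomial in $z$, and $\ell$ is constant on the Newton polytope of ${\rm Disc}(g_t)$. The hypothesis gives $\ell\in\mathbf Z\mathbf 1$, as required.

The next result is a known form of Kodaira–Saito vanishing. For constant coefficients see [AMPW]. We include the usual argument from [EV].

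**1.6. Proposition.** *In the situation of (1.2), let $D$ be ample. Then*
$$\mathbf H^j\bigl(Y,{\rm Gr}_F(\Omega_Y^\bullet(\log\partial Y)\otimes\mathcal H^D)\bigr)=0\quad\text{for }j<\dim Y.$$

*Proof.* Take a general very ample divisor $H=ND+{\rm div}\,I$ with $N\ge2$. Twist the connection by $I^{1/N}$. The residues on $\mathcal H^D$ along $\partial Y+H$ then have eigenvalues in $[0,1)$. So the logarithmic complex for $\partial Y+H$ computes the cohomology of a local system $\mathcal L$ on $U\setminus H$, and its Hodge spectral sequence degenerates at $E_1$ ([Sa1], 2.14 and 3.11).

The monodromy around $H$ is a scalar different from $1$. Hence $H^j(U\setminus H,\mathcal L)=H^j_c(Y\setminus H,R\iota_*\mathcal L)$, where $\iota$ is the inclusion. This vanishes for $j<\dim Y$ by Artin's theorem, since $Y\setminus H$ is affine. The assertion now follows from the residue sequence along $H$, by induction on $\dim Y$.

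## 2. Roots of *b*-functions

**2.1.** For use in Section 3 we allow parameters. Let $K_0=\mathbf C(y)$, where $y$ is a possibly empty set of variables, and let the $g_i$ have coefficients in $K_0$. Define $\rho$ and $P$ using very general values of $y$. Let $\mathcal D$ be the ring generated by $K_0[x]$, the $\partial/\partial x_j$ and the $\partial/\partial y_j$.

Let $B$ be the form of degree $k$ with indeterminate coefficients, and set
$$L=K_0(B),\qquad\Delta={\rm Disc}(B+g_t),\qquad T={\rm Spec}\,L[t^{\pm1}],\qquad U=T\setminus\{\Delta=0\}.$$
We pull back $\mathcal H$ to $U$ by $B+g_t$. The results of Section 1 apply over $L$, by spreading out and restricting to general complex fibers.

Let $v_\ell$ be the monomial valuation with $v_\ell(t_i)=-\ell_i$. We use the same symbol for the order of sections of $\mathcal H$, so that $v_\ell(\omega)=\rho(\ell)$. For $h\in K_0[x]_k$, let $\partial_h$ be the $K_0$-derivation of $L$ which moves $B$ in the direction $h$. We call $h$ *negligible* for $\ell$ if
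$$v_\ell(\nabla_h\omega)>v_\ell(\omega)\quad\text{and}\quad v_\ell(\partial_h\Delta)>v_\ell(\Delta).$$
For a vector of exponents $a$ we write $g^a=\prod_ig_i^{a_i}$.

**2.2. Proposition.** *Let $\ell\in\mathbf N^r$ be a facet normal. Let $J\subset K_0[x]$ be an ideal generated by forms of degrees in $[1,k]$, all of whose forms of degree $k$ are negligible. Let $m\in\mathbf Q^r$ with $m_i>0$ for $i>1$, and assume one of the following:*

*(a) $m_1>0$ and $\kappa=N=0$.*

*(b) $m_1=\ell_1=0$, $\kappa\in\mathbf C\setminus\mathbf Q$ and $N\in\mathbf N$.*

*If $b\in\mathbf C[s]$ satisfies*
$$b(s)\,g_1^N\,g^{sm+\kappa e_1}\in\mathcal D[s]\,J\,g^{sm+\kappa e_1},\tag{2.2.1}$$
*then $b(s_0)=0$, where $s_0=-\rho(\ell)/(\ell\cdot m)$.*

The proof occupies (2.3)–(2.7).

**2.3. Two ample divisors.** Let $X$ be a smooth projective toric compactification of $T$ having $\ell$ as a ray, with corresponding orbit $O$. Let $Y^\circ$ be the complement in $T\cup O$ of the closure of $\{\Delta=0\}$. Choose a compactification $Y$ of $U$ as in (1.2), with a birational morphism $Y\to X$ which is an isomorphism over $Y^\circ$. Let $E\subset Y$ be the closure of $O\cap Y^\circ$.

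Write $dt/t=\bigwedge_idt_i/t_i$. For a component $G$ of $\partial Y$, set $a_G=1+{\rm ord}_G(dt/t)\ge0$. We have $a_G=0$ only if ${\rm ord}_G=v_{\ell'}$ for a primitive $\ell'$, and then $o_G=\rho(\ell')$. Call $G$ *inner* if ${\rm ord}_Gt_i=0$ for all $i$. For inner $G$ we have ${\rm ord}_G\Delta>0$, and $o_G\le0$ by Lemma (1.3).

Since ${\rm Pic}\,U=0$, there is an ample divisor $H$ supported on $\partial Y$. After adding divisors of powers of $\Delta$ and of monomials, we have $H_G\le0$ for inner $G$, and $H_E=0$. Let $\beta$ be a rational point in the relative interior of the facet. For rational $0<\eta\ll\varepsilon\ll1$, set
$$D=(1-\varepsilon)D_\omega-\varepsilon\,{\rm div}(t^\beta)+\eta H.$$
This divisor is ample by (1.2)(b). We have $\ell'\cdot\beta<\rho(\ell')$ for all primitive $\ell'\ne\ell$. Therefore
$$D_E=\rho(\ell),\qquad D_G\le o_G+a_G\ \text{ for all }G,\qquad D_G\le0\ \text{ for inner }G.\tag{2.3.1}$$
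Set $D'=D+\eta'E$. Here $\eta'>0$ is so small that $D'$ is ample and $\rho(\ell)$ is the only eigenvalue of the residue along $E$ on $\mathcal H^D/\mathcal H^{D'}$.

**2.4. Two lattices.** Let $\mathbf s=(s_1,\dots,s_r)$ and $\sigma$ be variables. Let $R$ be the local ring of $L[\mathbf s,\sigma]$ at $(s_0m+\kappa e_1,0)$. We use its quotients $R_0=R/(\sigma)$ and $R_1=L[s]_{(s-s_0)}$, the latter given by $\sigma=0$, $\mathbf s=sm+\kappa e_1$. Consider the complex
$$\mathcal C=\Bigl(\Omega^\bullet_Y(\log\partial Y)\otimes\mathcal H^D\otimes_LR,\ \ \nabla-\sum_is_i\frac{dt_i}{t_i}+\sigma\frac{d\Delta}{\Delta}\Bigr).$$
Define $\mathcal C'$ likewise with $D'$, and set
$$\mathcal Q=\mathcal C/\mathcal C',\qquad\Lambda=\mathbf H^r(Y,\mathcal C),\qquad\Lambda'=\mathbf H^r(Y,\mathcal C').$$
A subscript $0$ or $1$ denotes the same construction over $R_0$ or $R_1$. The derivations of $L$ act compatibly on all these cohomology groups by the Gauss–Manin connection. By (2.3.1), $u:=\omega\,dt/t$ is a global section of $\mathcal C^r$. We denote its classes also by $u$.

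The added logarithmic forms do not change ${\rm Gr}_F$. So by Proposition (1.6), the closed fiber of the perfect complex $R\Gamma(Y,\mathcal C)$ has no cohomology in degrees $<r$. This perfect complex is therefore represented by finite free modules in degrees $\ge r$, and the same is true for $\mathcal C'$. Thus $\Lambda$, $\Lambda'$ and their analogues over $R_0$, $R_1$ are kernels of maps between finite free modules. In particular, *they are reflexive, hence torsion-free.*

Set $\lambda_G={\rm ord}_G(t^{-\mathbf s}\Delta^\sigma)$, a linear form in $(\mathbf s,\sigma)$. The residue along $G$ has eigenvalues $\alpha+\lambda_G$ with $\alpha\in\mathbf Q$. We use the standard consequence of contraction with $z\partial_z$, for a local equation $z$ of $G$ ([De], II.3):

(∗) If all the $\alpha+\lambda_G-j$ with $j\in\mathbf Z_{>0}$ are units of the coefficient ring, then allowing arbitrary poles along $G$ gives a quasi-isomorphic complex.

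On $\mathcal Q$, the same contraction along $E$ makes $e+(\text{nilpotent})$ locally homotopic to zero, where $e=\rho(\ell)+\lambda_E$. So the cohomology of $\mathcal Q$ is killed by a power of $e$. By reflexivity it follows that
$$\Lambda'\subset\Lambda\quad\text{and}\quad\Lambda'=\Lambda\cap\Lambda'_{(e)}.\tag{2.4.1}$$
Similarly $\Lambda'_0\subset\Lambda_0$.

Over the fraction field of $R_0$, (∗) applies to every $G$. Indeed, $\lambda_G$ is nonconstant there unless $G$ is inner, and for inner $G$ we have $\alpha<1$ by (2.3.1). Hence
$$\Lambda_0\subset\mathcal N:=H^r_{\rm DR}\bigl(U,\ \mathcal H\otimes_LL(\mathbf s)\,t^{-\mathbf s}\bigr).\tag{2.4.2}$$

**2.5. Lemma.** *If $h$ is negligible, then $\nabla_hu\in\Lambda'$.*

*Proof.* Let $G\ne E$ be a component meeting $E$. We claim that $\lambda_G=c\lambda_E$ is impossible for $c\in\mathbf Q$.

If $c=0$, then $G$ is inner with ${\rm ord}_G\Delta=0$, which is excluded by (2.3). If $c<0$, the image of $G$ in $X$ is disjoint from $\overline O$, because no cone contains both $\ell$ and $-\ell$. If $c>0$, the generic point of $G$ maps into $O\setminus Y^\circ$, so ${\rm ord}_G\Delta>c\,{\rm ord}_E\Delta$. This proves the claim.

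By (∗), restriction to $Y^\circ$ is therefore bijective on $\mathbf H^r(Y,\mathcal Q)_{(e)}$. On $Y^\circ$ the derivation $\partial_h$ lifts with $t$ fixed. So $\nabla_hu$ is represented there by
$$\bigl(\nabla_h\omega+\sigma(\partial_h\Delta/\Delta)\,\omega\bigr)\,dt/t.$$
This is a section of $\mathcal C'$ since $h$ is negligible. The lemma now follows from (2.4.1).

**2.6. Lemma.** *The class of $u$ in $\mathbf H^r(Y,\mathcal Q_1)$ is nonzero.*

*Proof.* We may use $L[s]$ in place of $R_1$, since the cohomology of $\mathcal Q_1$ is supported at $s_0$. Define an increasing filtration by
$$F_j\mathcal C_1^a=\sum_{b\ge0}s^b\,\Omega^a_Y(\log\partial Y)\otimes F^{p_0+r-a+b-j}\mathcal H^D.$$
Give $\mathcal C'_1$ and $\mathcal Q_1$ the induced filtrations. Then $F_{-1}=0$, and $F_0$ is concentrated in degree $r$. Since $D_E=o_E$ and $a_E=0$, the form $u$ gives a nonzero global section of $F_0\mathcal Q_1^r$.

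Multiplication by $s$ is injective on ${\rm Gr}^F\mathcal C_1$, and its cokernel is the complex of Proposition (1.6). Induction on $j$ shows that ${\rm Gr}^F\mathcal C_1$ has no hypercohomology in degrees $<r$, and that $s$ is injective on $\mathbf H^r({\rm Gr}^F\mathcal C_1)$. The same holds for $\mathcal C'_1$. Hence $\mathbf H^{r-1}({\rm Gr}^F\mathcal Q_1)$ embeds in $\mathbf H^r({\rm Gr}^F\mathcal C'_1)$, and has no $s$-torsion.

On the other hand, the contraction along $E$ makes $(\ell\cdot m)s+(\text{nilpotent})$ locally homotopic to zero on ${\rm Gr}^F\mathcal Q_1$. As $\ell\cdot m\ne0$, this group is killed by a power of $s$, and so it is zero.

It follows that $\mathbf H^{r-1}(\mathcal Q_1/F_0)=0$. Thus $H^0(F_0\mathcal Q_1^r)\to\mathbf H^r(\mathcal Q_1)$ is injective, and the lemma is proved.

**2.7. Proof of Proposition (2.2).** Let $\mathcal M=L[x,(g_1\cdots g_r)^{-1}][\mathbf s]\,g^{\mathbf s}$. Define an $L[\mathbf s]$-linear map $\Phi:\mathcal M\to\mathcal N$ by
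$$\Phi(p\,g^{\mathbf s-\nu})=\frac{[p]\,t^\nu\,dt/t}{\prod_is_i(s_i-1)\cdots(s_i-\nu_i+1)}\qquad(p\in L[x],\ \nu\in\mathbf N^r).$$
It is well defined because in $\mathcal N$ we have, by (1.1.1),
$$[g_ip]\,t^{\nu+e_i}\,dt/t=(s_i-\nu_i)\,[p]\,t^\nu\,dt/t\qquad(\nu\in\mathbf Z^r).\tag{2.7.1}$$
The relations defining $\mathcal H$, together with (1.1.1), give
$$\Phi\bigl((\partial_{x_j}+\partial B/\partial x_j)w\bigr)=0,\qquad\Phi(\partial_{y_j}w)=\nabla_{y_j}\Phi(w),\qquad\Phi(hw)=\nabla_h\Phi(w).$$
In the last formula, $h\in K_0[x]_k$ and $w$ does not involve $B$. Also $\Phi(p\,g^{\mathbf s})=0$ for forms $p$ whose degree is not divisible by $k$.

Any element of $\mathcal D$ is a sum of terms $\partial_y^a(\partial_x+\partial B/\partial x)^bp$ with $p\in L[x]$. Moreover $J_0=0$ and $J_{jk}=K_0[x]_{(j-1)k}J_k$ for $j\ge1$. So these formulas and Lemma (2.5) imply
$$\Phi(\mathcal D[\mathbf s]g^{\mathbf s})\subset\Lambda_0,\qquad\Phi(\mathcal D[\mathbf s]Jg^{\mathbf s})\subset\Lambda'_0.\tag{2.7.2}$$

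Let $\mathfrak p\subset L[\mathbf s]$ be the ideal of the line $\mathbf s=sm+\kappa e_1$. By (2.2.1) there is $w'\in\mathcal D[\mathbf s]Jg^{\mathbf s}$ such that
$$w:=b(s_r/m_r)\,g_1^Ng^{\mathbf s}-w'\in\mathfrak p\mathcal M.$$
By [Sab], [Gy], there is a product $c(\mathbf s)$ of factors $a\cdot\mathbf s+a_0$, with $0\ne a\in\mathbf N^r$ and $a_0\in\mathbf Q$, such that $c(\mathbf s)g^{\mathbf s}\in\mathcal D[\mathbf s]g^{\mathbf s+\mathbf 1}$. Under (a) or (b), no integral translate of $c$ lies in $\mathfrak p$.

Iterating this equation and using (2.7.2), we find $c'\notin\mathfrak p$ with $c'\Phi(w)\in\mathfrak p\Lambda_0$. Since $\Lambda_1$ is torsion-free, $\Phi(w)\in\Lambda_0$ maps to zero in $\Lambda_1$. Consequently $b(s)$ kills the image of $\Phi(g_1^Ng^{\mathbf s})$ in $\mathbf H^r(\mathcal Q_1)$. If this image is nonzero, then $b$ is not a unit of $R_1$, so $b(s_0)=0$.

In case (a) the image is $u$, which is nonzero by Lemma (2.6).

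In case (b), $\kappa$ is irrational. By (∗) we may therefore allow arbitrary poles along all $G$ with ${\rm ord}_Gt_1\ne0$. These do not include $E$, as $\ell_1=0$. By (2.7.1) and (2.4.2), we have in $\Lambda_0$
$$\Phi(g_1^Ng^{\mathbf s})=(s_1+1)\cdots(s_1+N)\,t_1^{-N}u,$$
and the scalar factor is a unit. Multiplication by $t_1^{-N}$ identifies the enlarged complex $\mathcal Q_1$ for $\kappa+N$ with the one for $\kappa$. So Lemma (2.6) for $\kappa+N$ gives the required nonvanishing. Proposition (2.2) is thus proved.

**2.8. Proofs of Theorems 1 and 2.** We use case (a) with $K_0=\mathbf C$. If $f\in J$, then $b_f$ satisfies (2.2.1).

For Theorem 2, choose $i$ with $\ell_i>0$ and take $J=(g_i)$. On $\omega$ and $\Delta$, the derivation $\partial_{g_i}$ acts as $t_i^{-1}(t_i\partial_{t_i})$. So $g_i$ is negligible.

For Theorem 1, take $J=(x_1,\dots,x_n)$ and $\ell=\mathbf 1$, using Proposition (1.5). Put $t=t'/z$, so that $B+g_t=z^{-1}(g_{t'}+zB)$ with $g_{t'}\in\mathcal V^\circ$. Up to fixed powers of $z$, the section $\omega$ and the function $\Delta$ are given by their values at $g_{t'}+zB$. Each $\partial_h$ then produces a factor $z$, so every $h$ is negligible. Finally, $s_0=-n/(k\sum_im_i)=-n/d$.

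## 3. Local zeta functions

**3.1.** Let $K$ be a $p$-adic field with uniformizer $\pi$ and $q$ residue classes. Let $\psi$ be an additive character with conductor $\mathcal O_K$. Call a quadratic form *definite* if it is anisotropic modulo its radical. Squares of linear forms are definite.

Let $g_1,\dots,g_r$ be nonzero quadratic forms on a $K$-vector space $V$, all definite except possibly $Q:=g_{i_0}$. We identify forms with symmetric matrices, and set $M=B+g_t$ and $\Delta=\det M$. Here $\dim P=r$, since $\Delta$ contains the monomials $1,t_1,\dots,t_r$. When applying Section 2, we descend to a finitely generated field and embed it in $\mathbf C$.

For a test function $\varphi$ on $V$, set
$$Z(\mathbf s)=\int_V\prod_i|g_i|^{s_i}\,\varphi\,dx.$$

**3.2. Proposition.** *The polar set of $Z(\mathbf s)$ is a union of hyperplanes. On each of them, either ${\rm Re}\,s_{i_0}=-1$, or ${\rm Re}(\ell\cdot\mathbf s)=-\rho(\ell)$ for a facet normal $\ell\in\mathbf N^r$.*

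*Proof.* We first describe $P$ by principal pivots, as in the theory of delta-matroids [Bo]. Choose a $K$-rational form $B^0$ for which $\det(B^0+g_t)$ has Newton polytope $2P$. Diagonalize
$$B^0=\sum_{a\in\mathcal E_0}c_al_a^2,\qquad g_i=\sum_{a\in\mathcal E_i}c_al_a^2\quad(i\ne i_0),$$
with $c_a\ne0$ and with independent linear forms $l_a$ in each sum. Let $\mathcal E$ be the disjoint union of these index sets, and consider
$$\delta=\det\Bigl(\lambda Q+\sum_{a\in\mathcal E}u_al_a^2\Bigr)=\sum_{I\subset\mathcal E}\delta_I\,\lambda^{\dim V-|I|}\,u^I.$$
We have $\delta_I\ne0$ if and only if the $l_a$ $(a\in I)$ are independent and $Q$ is nondegenerate on their common kernel $V_I$. Define $\beta(I)\in\mathbf Z^r$ by $\beta_{i_0}=\dim V-|I|$ and $\beta_i=|I\cap\mathcal E_i|$ for $i\ne i_0$. Let $P'$ be the convex hull of the $\beta(I)$ with $\delta_I\ne0$.

Fix $I$ with $\delta_I\ne0$ such that $\beta=\beta(I)$ is a vertex. Write $Q=Q_1\oplus Q_2$ on $V_I^\perp\oplus V_I$, using the $l_a$ $(a\in I)$ as coordinates on $V_I^\perp$. Let $(\alpha_1,\alpha_2)$ be the matrix of the remaining $l_a$. Set
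$$A(\lambda)=\begin{pmatrix}\lambda Q_1&{}^t\alpha_1\\ \alpha_1&-\lambda^{-1}\alpha_2Q_2^{-1}\,{}^t\alpha_2\end{pmatrix},\qquad A=A(1).$$
Taking Schur complements gives, up to a nonzero constant,
$$\delta=\det(\lambda Q_2)\,u^{\mathcal E\setminus I}\det\Bigl(A(\lambda)+{\rm diag}\bigl((u_a)_{a\in I},(-u_a^{-1})_{a\notin I}\bigr)\Bigr).\tag{3.2.1}$$
Thus the principal minor of $A$ on $I'$ is $\pm\delta_{I\triangle I'}/\delta_I$.

Set $\epsilon_a=\beta(I\triangle\{a\})-\beta(I)$. If $A_{ab}\ne0$, then either $A_{aa}A_{bb}\ne0$ or the principal minor on $\{a,b\}$ is nonzero. In both cases we get
$$A_{ab}\ne0\ \Longrightarrow\ \epsilon_a+\epsilon_b\in\mathbf R_{\ge0}(P'-\beta).\tag{3.2.2}$$

Substitute $\lambda=t_{i_0}$ and $u_a=c_at_i$ for $a\in\mathcal E_i$, with $t_0=1$. The cone in (3.2.2) is pointed. So only the entries with $\epsilon_a+\epsilon_b=0$ contribute to the coefficient of $t^\beta$ in (3.2.1). For these entries, $a$ and $b$ lie in the same $\mathcal E_i$, and exactly one of them is in $I$.

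The coefficient is therefore a nonzero multiple of the product over $i$ of the determinants of $\sum_{a\in\mathcal E_i}c_az_a^2$, each restricted to the graph of the $i$-th diagonal block of $\alpha_1$. For $i\ne0$ these determinants are nonzero by definiteness. For $i=0$ the determinant is nonzero if the $c_a$ $(a\in\mathcal E_0)$ are replaced by indeterminates. By the choice of $B^0$, the Newton polytope after this replacement is still $2P$. Hence $P'=2P$.

We now turn to the integral. Let $w$ run over the vectors in $\mathbf Z^r$ with $w_i$ even for $i\ne i_0$. Set $\tau_a=\pi^{-w_i/2}$ for $a\in\mathcal E_i$, with $w_0=0$. For $i\ne i_0$ we have almost everywhere
$$|g_i|^{s_i}=\sum_{w_i}q^{-w_is_i}\,\Psi_i\bigl((\tau_al_a)_{a\in\mathcal E_i}\bigr),$$
where $\Psi_i(z)=|\sum c_az_a^2|^{s_i}$ if $\max|z_a|=1$, and $\Psi_i(z)=0$ otherwise. By definiteness, $\Psi_i$ is a finite combination of test functions, with powers of $q^{s_i}$ as coefficients.

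For $Q$ we use the Fourier transform of $|\cdot|^{s_{i_0}}$, as in [Ig], Ch. 8. Then $Z(\mathbf s)$ is a finite combination, with entire coefficients, of series
$$\frac{1-q^{s_{i_0}}}{1-q^{-1-s_{i_0}}}\sum_wq^{-w\cdot\mathbf s}\int_{|\lambda|=q^{w_{i_0}}}\Theta\,\frac{d\lambda}{|\lambda|},\qquad\Theta=\int_V\psi(\lambda Q)\,\Psi\bigl((\tau_al_a)_a\bigr)\,dx,\tag{3.2.3}$$
where $\Psi$ is a test function on $K^{\mathcal E}$.

These series converge absolutely if $-1/2<{\rm Re}\,s_{i_0}<0$ and the other ${\rm Re}\,s_i$ are large. Indeed, $\Theta=0$ if $w_i\ll0$ for some $i\ne i_0$. Also, by the estimate for quadratic Gauss sums, $|\Theta|$ is at most $\min(1,|\lambda|^{-1/2})$ times an exponential in the other $w_i$.

Fix $I$ and $\beta$ as above. Express $\Psi$ by its Fourier transform $\widehat\Psi$ in the variables outside $I$, with kernel $\psi(2zz')$. Integrating over $V_I$ by Weil's formula for the Fourier transform of a quadratic character [We], we get
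$$\Theta=c(\lambda)\,q^{-w\cdot\beta/2}\int_{K^{\mathcal E}}\widehat\Psi(z)\,\psi\bigl({}^tz\widetilde Az\bigr)\,dz.$$
Here $c(\lambda)$ depends only on $\lambda$ modulo squares. The matrix $\widetilde A$ is obtained from $A(\lambda)$ by multiplying row and column $a$ by $\tau_a^{-1}$ if $a\in I$, and by $\tau_a$ otherwise. Thus $|\widetilde A_{ab}|=|A_{ab}|\,q^{-\mu_{ab}(w)}$, where $\mu_{ab}(w)=-w\cdot(\epsilon_a+\epsilon_b)/2$.

Let $w$ lie in the normal cone of $\beta$. Then $\mu_{ab}(w)\ge0$ whenever $A_{ab}\ne0$, by (3.2.2). The last integral depends only on $\widetilde A$ modulo a fixed power of $\pi$. So, for a fixed $N$, the coefficient of $q^{-w\cdot(\mathbf s+\beta/2)}$ in the sum (3.2.3) depends only on the parity of $w_{i_0}$ and on the numbers $\min(\mu_{ab}(w),N)$ with $A_{ab}\ne0$.

The sum therefore splits into finitely many geometric series over lattice points of polyhedra, whose recession cones belong to the normal fan of $P$. Their denominators are products of factors $1-q^{-j(\ell\cdot\mathbf s+\rho(\ell))}$, with $\ell$ a facet normal and $j>0$.

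Finally, $Z(\mathbf s)$ is holomorphic near the set where all ${\rm Re}\,s_i\ge0$, and $\rho\ge0$. So a normal $\ell$ with a negative coordinate gives no pole. This proves Proposition (3.2).

**3.3. Lemma.** *Let $\ell\in\mathbf N^r$ be a facet normal. The entries of $M^{-1}$ have $v_\ell\ge0$. Let $C$ be the reduction of $M^{-1}$ to the residue field.*

*(i) The image of $C$ is spanned by a $K$-subspace $W_\ell\subset V$.*

*(ii) The form $g_i$ vanishes on $W_\ell$ if and only if $\ell_i>0$.*

*Proof.* The first assertion follows from ${\rm tr}(M^{-1}h)=\partial_h\Delta/\Delta$. The residue field is $K(B)(t^a:a\cdot\ell=0)$. The derivations $\partial_h$ and $\theta_i=t_i\partial_{t_i}$ act on it, and their field of constants is $K$.

For (i), it suffices to show that $\ker C$ is stable under these derivations. This amounts to $(\partial C)\xi=0$ for each such derivation $\partial$ and each $\xi\in\ker C$. For $\partial_h$ it follows from $\partial_hC=-ChC$.

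Let $i\ne i_0$. The form $g_i$ stays definite over the residue field, which is purely transcendental over $K$. So its bilinear form satisfies $2v_\ell(g_i(a,b))\ge v_\ell(g_i(a))+v_\ell(g_i(b))$. We apply this to
$$(\theta_iM^{-1})(\xi,\xi')=-t_i\,g_i(M^{-1}\xi,M^{-1}\xi').$$
Differentiating $C(\xi,\xi)=0$ gives $(\theta_iC)(\xi,\xi)=0$. The inequality then gives $(\theta_iC)(\xi,\xi')=0$ for all $\xi'$.

For $i_0$, use $\theta_{i_0}C=t_{i_0}\partial_QC$ if $\ell_{i_0}=0$, and $\sum_i\ell_i\theta_iC=0$ otherwise. This proves (i).

If $\ell_i>0$, then $M^{-1}g_iM^{-1}=-t_i^{-1}\theta_iM^{-1}$ reduces to zero. So $Cg_iC=0$, and $g_i$ vanishes on $W_\ell$.

If $\ell_i=0$ and $g_i$ vanished on $W_\ell$, then $\theta_i\Delta/\Delta=t_i\,{\rm tr}(M^{-1}g_i)$ would reduce to zero. The facet would then lie in $\{\beta_i=0\}$, so $\ell$ would be a multiple of $e_i$. This is a contradiction, and (ii) follows.

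**3.4. Local roots.** Let $f$ be as in Theorem 3(i), and let $\widetilde f$ be its homogenization on $V=K^{n+1}$, with new variable $x_0$. Set $g_1=x_0^2$. Let $g_2,\dots,g_r$ be the irreducible quadratic factors of $\widetilde f$ and the squares of its linear factors. Then ${\rm div}\,\widetilde f=\sum_im_i\,{\rm div}\,g_i$, with $m_1=0$ and $m_i>0$ for $i>1$.

An irreducible quadratic form which is not definite has smooth zeros with $x_0\ne0$. So we are in the situation of (3.1). If all the forms are definite, we take $i_0=1$.

**Assertion.** *Let $\ell\in\mathbf N^r$ be a facet normal with $\ell_1=0$. Then $-\rho(\ell)/(\ell\cdot m)$ is a root of $b_{f,x}(s)$ whenever $(1,x)\in W_\ell$.*

*Proof.* Choose affine coordinates $(x',y)$ such that $W_\ell\cap\{x_0=1\}$ is defined by $x'=0$. We regard $y$ as parameters and homogenize in $x'$ only. This replaces $g_i$ by $\widehat g_i=g_i(x_0,x',x_0y)$. Write $\widehat M$ and $\widehat\Delta$ for the corresponding matrix and determinant. The restriction of $B$ is still generic.

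Write $M$ in blocks $M_{ab}$, where $M_{11}$ belongs to $x'$ and $M_{22}$ to $W_\ell$. Set $\Sigma=M_{22}-M_{21}M_{11}^{-1}M_{12}$. Then
$$\Delta=\det M_{11}\cdot\det\Sigma,\qquad\widehat\Delta=\det M_{11}\cdot\Sigma(1,y).\tag{3.4.1}$$
We have $C={\rm diag}(0,C_2)$ with $C_2$ invertible. By the formula for a block inverse, $\Sigma$ reduces to $C_2^{-1}$, while $M_{11}^{-1}$ and $M_{11}^{-1}M_{12}$ reduce to zero.

Hence $v_\ell(\widehat\Delta)=v_\ell(\Delta)$, and $\widehat M^{-1}$ reduces to a matrix whose only nonzero entry is the $(x_0,x_0)$ entry. So all quadratic forms in $J=(x')$ are negligible for the $\widehat g_i$. By Lemma (3.3)(ii), $\widehat f:=\widetilde f(x_0,x',x_0y)$ lies in $J$.

We check that $\ell$ is still a facet normal. Let ${\rm in}$ denote initial forms for $v_\ell$, and suppose that ${\rm in}\,\widehat\Delta$ is homogeneous in $t$ for a weight $\ell'$. Since the $y_j$ are indeterminates, all entries of ${\rm in}(\det M_{11})\,C_2^{-1}$ are $\ell'$-homogeneous of the same degree. Differentiating with respect to the coefficient of $x_0^2$ in $B$, we see that ${\rm in}(\det M_{11})$ is homogeneous of that degree too. By (3.4.1), ${\rm in}\,\Delta$ is then $\ell'$-homogeneous. So $\ell'$ is a multiple of $\ell$, as required.

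There is a polynomial $h$ with $h(x)\ne0$ and $h\,b_{f,x}(s)f^s\in\mathcal D_n[s]f^{s+1}$. Dividing by $h(0,y)\in K_0^*$, we may assume $h\equiv1$ modulo $(x')$. Substitute $x'/x_0$ for $x'$ and $x_0\partial_{x'}$ for $\partial_{x'}$. The resulting operators commute with powers of $x_0$. After multiplying by a suitable power of $x_0$, we get, for $N\gg0$ and any $\kappa$,
$$b_{f,x}(s)\,x_0^{2N}\,\widehat f^{\,s}x_0^{2\kappa}\in\mathcal D[s]\,J\,\widehat f^{\,s}x_0^{2\kappa}.$$
The Assertion follows from case (b) of Proposition (2.2).

**3.5. Proof of Theorem 3(i).** Keep the notation of (3.4). On $V$ take the test function $\widetilde\varphi$ equal to $\varphi(x/x_0)$ for $|x_0|=1$, and zero elsewhere. Then $Z(\mathbf s)$ does not depend on $s_1$, and $Z(sm)$ equals $Z_{f,\varphi}(s)$ up to a nowhere vanishing entire factor. So if $s$ is a pole of $Z_{f,\varphi}$, then $sm$ lies on a polar hyperplane of $Z(\mathbf s)$. By Proposition (3.2) there are two cases.

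Suppose first that ${\rm Re}\,s_{i_0}=-1$ on this hyperplane. Then $Q$ vanishes somewhere on ${\rm supp}\,\widetilde\varphi$. So $i_0\ne1$, and $Q$ is an irreducible factor of multiplicity $m_{i_0}$. The number ${\rm Re}\,s=-1/m_{i_0}$ is a root of $b_{f,x}$ at every zero $x$ of this factor.

Otherwise ${\rm Re}\,s=-\rho(\ell)/(\ell\cdot m)$ for a facet normal $\ell\in\mathbf N^r$ with $\ell_1=0$. By (3.4), it is enough to show that $W_\ell$ meets ${\rm supp}\,\widetilde\varphi$.

Assume that it does not. Decompose $\widetilde\varphi$ into test functions with small supports, and take one which still has this polar hyperplane. On its support, $|l|$ is a nonzero constant for some linear form $l$ vanishing on $W_\ell$. Add the form $g_{r+1}=l^2$. By Proposition (3.2), $(\ell,0)$ is a facet normal of the enlarged system. Its subspace is again $W_\ell$, since $B$ has only been replaced by $B+t_{r+1}l^2$. This contradicts Lemma (3.3)(ii), and Theorem 3(i) is proved.

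**3.6. Proof of Theorem 3(ii).** We use the specialization argument of [DL]. Take an embedded resolution of $f$ with components $E_j$, multiplicities $N_j$ and discrepancies $\nu_j-1$. Let $E_{I,x}^\circ$ be the set of points over $x$ lying on exactly the $E_j$ with $j\in I$. By definition,
$$Z^{top}_{f,x}(s)=\sum_I\chi(E_{I,x}^\circ)\prod_{j\in I}\frac1{N_js+\nu_j}.$$

Fix an equation $h\,b_{f,x}(s)f^s\in\mathcal D_n[s]f^{s+1}$ with $h(x)=1$. The factors of $f$, the point $x$, the resolution and this equation are defined over a finitely generated ring, which we may localize freely. By [Ca] this ring embeds in some $\mathbf Z_p$, and we may assume that the resolution has good reduction.

Let $K$ be unramified of degree $a$ over $\mathbf Q_p$, and let $\varphi$ be the characteristic function of the residue class of $x$. Denef's formula [Den] gives
$$q^nZ_{f,\varphi}(s)=\sum_I\#E_{I,x}^\circ(\mathbf F_q)\prod_{j\in I}\frac{q-1}{q^{\nu_j}z^{N_j}-1},\qquad q=p^a,\quad z=q^s.\tag{3.6.1}$$
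Since $h$ has no zero on ${\rm supp}\,\varphi$, part (i) shows that the real parts of all the poles are roots of $b_{f,x}$.

By the trace formula, $\#E_{I,x}^\circ(\mathbf F_q)=\sum\pm\alpha^a$ for certain $\alpha\in\mathbf C^*$, where the signs add up to $\chi(E_{I,x}^\circ)$. So the right side of (3.6.1) is the image, under $[\alpha]\mapsto\alpha^a$, of a single fraction
$$\Xi(z)\Big/\prod_j\bigl([p]^{\nu_j}z^{N_j}-1\bigr),\qquad\Xi\in\mathbf Z[\mathbf C^*][z].$$
Divide $\Xi$ by the product of those factors for which $b_{f,x}(-\nu_j/N_j)\ne0$. The remainder specializes to zero for every $a\ge1$. It is therefore zero, by the linear independence of the sequences $\alpha^a$.

Now specialize by $[\alpha]\mapsto|\alpha|^\varepsilon$ and $z=p^{\varepsilon s}$, with $\varepsilon>0$. The real parts of the poles of the resulting functions are roots of $b_{f,x}$. As $\varepsilon\to0$, these functions converge to $Z^{top}_{f,x}(s)$, locally uniformly away from the points $-\nu_j/N_j$. By the maximum principle, $Z^{top}_{f,x}(s)$ is holomorphic outside the roots of $b_{f,x}(s)$. This completes the proof of Theorem 3.
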